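\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\Ztr}{\ZZ_{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On the $K$-theory of a division algebra and the motive of its Severi-Brauer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
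\maketitle

\section{Introduction}

The purpose of this paper is to express the higher $K$-groups of a central simple algebra $A$
of arbitrary degree $n$ through algebraic cycles on its Severi-Brauer variety $SB(A)$.
Away from $n$ the algebra has the same $K$-groups as its center, so we fix a prime $p$ dividing $n$.

Two such descriptions are classical. Panin \cite{Pa} identified $K_0(A)$ with $CH_0(SB(A))$, and
Merkurjev and Suslin \cite{MS} identified $K_1(A)$ with the group of $K_1$-zero-cycles, which is the
higher Chow group $CH_{-1}(SB(A),1)$. By Quillen's theorem $K_m(A)$ is a summand of $K_m(SB(A))$ for
every $m$. However, the denominators needed to pass from there to cycles by Riemann-Roch grow with $n$,
and for $n>p$ they involve $p$ itself.

Our main result (Theorem \ref{Main}) is an isomorphism
$$
K_m(A)\otimes\ZZ_{(p)}\;\cong\;CH_r(SB(A),m)\otimes\ZZ_{(p)},\qquad r\ge -1,\quad 0\le r+m\le p-2,
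$$
over any field of characteristic zero. The range does not depend on the degree or the period of $A$,
and it is optimal (Remark \ref{Sharp}). The isomorphism comes from an equivalence of spectra: in weights
below $p-1$ the motive of $SB(A)$ coincides with the $K$-theory of $A$. In particular, for every odd
$p$ we get a presentation of the $p$-local $K_2(A)$ by curves and surfaces in $SB(A)$
(Corollary \ref{Ktwo}). The theorem extends to Azumaya algebras over smooth varieties
(Theorem \ref{Azumaya}).

The proof rests on a structure theorem, with integral coefficients, for the sheaf $\ZZ_A$ that Kahn and
Levine \cite{KL} use to define the motivic cohomology of $A$. We show that $\ZZ_A(1)$ is built from motives
$M(X)(i)$ such that $A$ has index at most $i$ over the function field of $X$ (Theorem \ref{Structure}).
This determines the birational motive of every Severi-Brauer variety, and the slices of $M(SB(A))$ and
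$M(GL_1(A))$ in small weights (Corollary \ref{Slices}).

For algebras of prime degree, the slices of $M(SB(A))$ were computed in \cite{KL} and the motive of
$GL_1(A)$ was studied by Shinder \cite{Sh}. In higher degree the closest result is the recent theorem of
Baek and Merkurjev that $CH_r(SB(A))$ is infinite cyclic for $A$ of $p$-power degree and $r\le p-2$
\cite[Theorem 3.13]{BM}. It is the key step in their proof of Suslin's conjecture on the generic
non-triviality of $SK_1(A)$, and in characteristic zero it is the case $m=0$ above. Our method is different.
It combines Suslin's idea of comparing $GL_1(A)$ with the ambient affine space, as carried out in \cite{Sh},
with Voevodsky's use of symmetric powers to bound slices \cite{V2}. We do not settle Suslin's other
conjecture, that $SK_1(A)$ vanishes over fields of cohomological dimension three.

The following conventions are used throughout.

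$\bullet$ $F$ is a field of characteristic $0$. Varieties are reduced and quasi-projective.

$\bullet$ $A$ has center $F$ and degree $n$. We put $Y=SB(A)$ and $d=\dim Y=n-1$. The variety $SB_k(A)$ of right
ideals of dimension $kn$ has a point over a field $K$ if and only if $\ind A_K$ divides $k$.

$\bullet$ $\ZZ_A\subset\ZZ$ is the sheaf with transfers whose value on a smooth connected $T$ is
$\ind(A_{F(T)})\,\ZZ$.

$\bullet$ $CH_r(V,m)=CH^{\dim V-r}(V,m)$ is Bloch's higher Chow group.

$\bullet$ $DM$ is the unbounded category of effective motives over $F$, and $\{i\}=(i)[2i]$. We write $M^c$ for
the motive with compact supports \cite{V0}. The categories of motivic $S^1$-spectra and $\Proj^1$-spectra
are $SH_{S^1}$ and $SH$. All three are regarded as stable $\infty$-categories.

$\bullet$ A spectrum is $q$-connective if its homotopy groups vanish in degrees less than $q$.

\section{Varieties over which the index is small}

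\subsection{The categories $\cC_b$}

For an integer $b\ge1$ and a field extension $K/F$ put $\mu_b(K)=\min(\ind A_K,b)$.
If $K'/K$ is finite, then
\begin{equation}\label{Degree}
\mu_b(K)\le [K':K]\,\mu_b(K').
\end{equation}

\begin{definition}
$\cC_b\subset DM$ is the localizing subcategory generated by the motives $M(X)(i)$, where $X$ is smooth,
projective and connected and $\mu_b(F(X))\le i$. For $b\ge\ind A$ it does not depend on $b$, and we call it $\cC$.
\end{definition}

Motives of smooth projective varieties generate $DM$, so each $\cC_b$ is a tensor ideal.
Directly from the definition,
\begin{equation}\label{Inclusions}
\cC_1=DM(1),\qquad \cC\subset\cC_b,\qquad DM(b)\subset\cC_b,\qquad \cC_b(1)\subset\cC_{b+1}.
\end{equation}

\begin{lemma}\label{Open}
Let $S$ be a variety with $\mu_b(F(s))\le i$ for all points $s\in S$. Then $M^c(S)(i)\in\cC_b$.
If $S$ is smooth, then also $M(S)(i)\in\cC_b$.
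\end{lemma}

\begin{proof}
By the localization triangles we may assume that $S$ is smooth and connected. Choose a smooth projective
compactification $X$ whose boundary is a divisor with simple normal crossings. For $k=\ind A_{F(X)}$ there is a
rational map $X\dashrightarrow SB_k(A)$. By the Lang-Nishimura lemma $\ind A_{F(x)}\le k$ for every $x\in X$,
so all subvarieties of $X$ satisfy the hypothesis. The first claim follows by induction on the dimension from
the triangle $M^c(X-S)\to M(X)\to M^c(S)$. For the second, $M(S)$ is an iterated extension of shifts of the
motives $M(X')(c)$, where $X'$ runs over the intersections of $c\ge0$ boundary components.
\end{proof}

\subsection{The group of units}

The next argument is the one that \cite[Section 4.3]{Sh} uses in prime degree, following Suslin.

\begin{proposition}\label{Units}
The reduced motive $\widetilde M(GL_l(A))$ lies in $\cC$ for every $l\ge1$.
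\end{proposition}

\begin{proof}
Replacing $A$ by $M_l(A)$ does not change $\cC$, so let $l=1$. In the affine space of $A$ let $Z_k$ be the locus
of elements that become matrices of corank $k$ over a splitting field. It is smooth of codimension $k^2$,
and $Z_0=GL_1(A)$. By the Gysin triangles, the cone of $M(GL_1(A))\to\ZZ$ is an iterated extension of the motives
$M(Z_k)\{k^2\}$, $1\le k\le n$. Taking the right annihilator gives a morphism $Z_k\to SB_k(A)$.
Hence $A$ has index at most $k$ at every point of $Z_k$, and Lemma \ref{Open} applies.
\end{proof}

\subsection{Symmetric powers}

The stratification below is a variant of an argument of Totaro \cite[Lemma 4.4]{Go}.

\begin{proposition}\label{SymPowers}
Let $X$ be smooth, projective and connected, with $\mu_b(F(X))\le i$. For every $k\ge0$ the cone of
$$
M(\Sym^k(X\times\Proj^{i-1}))\to M(\Sym^k(X\times\Proj^{i}))
$$
lies in $\cC_b$.
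\end{proposition}

\begin{proof}
Addition of zero-cycles is \'etale on the locus where the supports are disjoint, and this identifies the strata
used below. The cone is $M^c$ of the complement, which is stratified by the varieties
$$
\Sym^{k-l}(X\times\Proj^{i-1})\times\Sym^l(X\times\Aff^i),\qquad 1\le l\le k.
$$
Since $\cC_b$ is an ideal, it suffices to prove that $M^c(\Sym^l(X\times\Aff^i))\in\cC_b$ for $l\ge1$.

Stratify this variety by the multiplicities $l_1,\dots,l_t$ of the image cycle on $X$. A stratum has the form
$$
W=\Big(X^t_\circ\times\prod_{a=1}^t\Sym^{l_a}\Aff^i\Big)\Big/\mathfrak S,
$$
where $X^t_\circ$ is the variety of $t$-tuples of distinct points, and $\mathfrak S$ permutes the indices with
equal $l_a$. The group $\mathfrak S$ acts freely. The barycenter splits $\Sym^{l_a}\Aff^i$ as the product of
$\Aff^i$ and the subvariety of cycles with barycenter $0$. By descent, $W$ is a vector bundle of rank $ti$ over
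the subvariety $W_0$ where all $t$ barycenters vanish.

A point $w\in W_0$ gives an effective zero-cycle of degree $t$ on $X_{F(w)}$. As in the proof of Lemma \ref{Open},
$\mu_b\le i$ at all points of $X$, so $\mu_b(F(w))\le ti$ by \eqref{Degree}. Stratify $W_0$ by varieties $S$ over
which the bundle is trivial. Then $M^c(W)$ is an iterated extension of the motives $M^c(S)\{ti\}$, and these lie
in $\cC_b$ by Lemma \ref{Open}.
\end{proof}

\section{Slices of the motives associated to $A$}

\subsection{Preliminaries}

In each of $DM$, $SH_{S^1}$ and $SH$, an object is \emph{$q$-effective} if it lies in the localizing subcategory
generated by the $q$-fold Tate twists of smooth varieties. We write $f_q$ for the $q$-effective cover,
$s_q=f_q/f_{q+1}$ for the slices, and $\Omega$ for the $\Proj^1$-loop functor. By adjunction, $\Omega^q$ is
conservative on $q$-effective objects.

There is an adjunction $\Ztr:SH_{S^1}\rightleftarrows DM:EM$. Both functors preserve colimits, $EM$ is
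conservative, and $\Ztr$ is monoidal and preserves $q$-effective objects. For a presheaf of spaces $S$ on smooth
varieties we put $M(S)=\Ztr\Sigma^\infty S_+$. We use the following results.

(a) In $DM$ the Tate twist is fully faithful and $f_qN=(\Omega^qN)\{q\}$ \cite{HK}. In $SH_{S^1}$ one has
$\Omega f_{q+1}=f_q\Omega$. The functor $EM$ and the zeroth spectrum functor $SH\to SH_{S^1}$ commute with $\Omega$
and with $f_q$, $q\ge0$ \cite{L1}, \cite{KL}.

(b) Let $K^A\in SH_{S^1}$ be the presheaf $T\mapsto K(T,A\otimes\mathcal O_T)$. Then $\Omega K^A\simeq K^A$ and
$s_qK^A\simeq EM(\ZZ_A\{q\})$. The map $K^A\to s_0K^A$ is the projection onto the sheaf $\pi_0K^A=\ZZ_A$.
The spectrum $(f_qK^A)(F)$ is $q$-connective. These statements are proved in \cite{KL} for every $A$.

(c) For a projective variety $Z$, the finite correspondences from a smooth variety $T$ to $Z$ form the group
completion of the free commutative monoid of morphisms $T\to\coprod_k\Sym^kZ$ \cite[Theorem 6.8]{SV}.

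(d) If $S$ is represented by a possibly singular variety, then $M(S)$ is the usual motive of that variety
\cite[Theorem 1.21]{V3}.

\subsection{The sheaf $\ZZ_A$}

Call a map $S\to S'$ of presheaves of spaces a \emph{$\cC_b$-equivalence} if the cone of $M(S)\to M(S')$ lies in
$\cC_b$. For a presheaf $G$ of $E_\infty$-monoids let $\mathbf BG\in SH_{S^1}$ be the spectrum of its group completion.

\begin{lemma}\label{Bar}
If a map $G\to G'$ of presheaves of $E_\infty$-monoids is a $\cC_b$-equivalence, then the cone of
$\Ztr\mathbf BG\to\Ztr\mathbf BG'$ lies in $\cC_b$.
\end{lemma}

\begin{proof}
Since $\cC_b$ is a localizing tensor ideal, $\cC_b$-equivalences are stable under colimits and finite products.
The classifying space $BG$ is a colimit of powers of $G$. By induction $B^kG\to B^kG'$ is a $\cC_b$-equivalence
for all $k$. Finally $\mathbf BG=\operatorname{colim}_k\Sigma^{-k}\Sigma^\infty B^kG$.
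\end{proof}

\begin{proposition}\label{Detect}
A motive $N$ lies in $\cC_b$ if and only if $\Ztr EM(N)$ does.
\end{proposition}

\begin{proof}
The functor $\Ztr EM$ preserves colimits, so for the direct implication we may take a generator
$N=M(X)\{i\}$. This is the cone of $M(X\times\Proj^{i-1})\to M(X\times\Proj^i)$. A presheaf is $\Aff^1$-equivalent
to its Suslin complex, so (c) gives
$$
EM(M(Z))\simeq\mathbf B\Big(\coprod_k\Sym^kZ\Big)
$$
naturally in the smooth projective variety $Z$. Now $\Ztr EM(N)\in\cC_b$ by (d), Proposition \ref{SymPowers} and
Lemma \ref{Bar}.

Conversely, assume that $\Ztr EM(N)\in\cC_b$. As $\cC_b$ is generated by compact objects, there is a triangle
$N'\to N\to N''$ with $N'\in\cC_b$ and $N''$ right orthogonal to $\cC_b$. The direct implication for $N'$ shows that
$\Ztr EM(N'')\in\cC_b$. Therefore
$$
Hom(EM(N''),EM(N''))=Hom(\Ztr EM(N''),N'')=0.
$$
Hence $EM(N'')=0$, and so $N''=0$.
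\end{proof}

\begin{theorem}\label{Structure}
$\ZZ_A(1)$ lies in $\cC$. That is, it belongs to the localizing subcategory generated by the motives $M(X)(i)$ with
$X$ smooth, projective and connected and $\ind A_{F(X)}\le i$.
\end{theorem}

\begin{proof}
By (b), $f_1K^A=\mathbf BG$, where $G(T)$ is the base point component of the $K$-theory space of
$A\otimes\mathcal O_T$. For affine $T$ this space is $BGL(A\otimes\mathcal O(T))^+$. The plus construction does not
change the suspension spectrum, so $M(G)=M(BGL(A))$. The presheaf $BGL(A)$ is a colimit of powers of the groups
$GL_l(A)$. By Proposition \ref{Units} the map from the point to $G$ is a $\cC$-equivalence, and Lemma \ref{Bar} gives
\begin{equation}\label{Cover}
\Ztr f_1K^A\in\cC.
\end{equation}

We prove that $\ZZ_A(1)\in\cC_b$ by induction on $b$, the case $b=1$ being clear. Assume the claim for $b$.
By \eqref{Inclusions}, $\ZZ_A\{j\}\in\cC_{b+1}$ for all $j\ge2$. Hence $\Ztr s_jK^A\in\cC_{b+1}$ for $j\ge2$, by (b)
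and Proposition \ref{Detect}. The motive $\Ztr f_{b+1}K^A$ is $(b+1)$-effective, so it also lies in $\cC_{b+1}$.
It follows that $\Ztr f_2K^A\in\cC_{b+1}$. Together with \eqref{Cover} this shows that
$$
\Ztr EM(\ZZ_A\{1\})=\Ztr s_1K^A\in\cC_{b+1}.
$$
By Proposition \ref{Detect}, $\ZZ_A(1)\in\cC_{b+1}$. For $b=\ind A$ we obtain the theorem.
\end{proof}

\subsection{The motives of $SB(A)$ and $GL_1(A)$}

Let $\XX$ be the \v Cech simplicial scheme of $Y$, and let $\widetilde\XX$ be the cone of $M(\XX)\to\ZZ$.
We need three properties of $\XX$, for which see \cite[Lemma 4.5]{V1} and \cite[Lemmas 3.4, 3.5]{Sh}.
In them $N$ is a motive that is bounded above.

1. $M(T)\otimes\widetilde\XX=0$ if $T$ is smooth and $A$ splits at its generic points.

2. $N\otimes M(\XX)=0$ if $N$ vanishes over $F(Y)$.

3. If $N$ becomes a finite sum $\bigoplus\ZZ(j)[l]^{\oplus a_{j,l}}$ over $F(Y)$, then $N\otimes M(\XX)$ has a finite
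filtration with quotients $\bigoplus_lM(\XX)(j)[l]^{\oplus a_{j,l}}$, $j\ge0$.

\smallskip
Property 2 for $N=\ZZ/\ZZ_A$ gives $\ZZ_A\otimes M(\XX)\cong M(\XX)$. Thus there is a triangle
\begin{equation}\label{Cech}
M(\XX)\to\ZZ_A\to\ZZ_A\otimes\widetilde\XX.
\end{equation}

\begin{corollary}\label{Slices}
Let $p$ be any prime. With coefficients in $\ZZ_{(p)}$ the following holds.

1. The cone of $M(\XX)\to\ZZ_A$ is $(p-1)$-effective.

2. $s_jM(Y)\cong\ZZ_A\{j\}$ for $0\le j\le\min(p-2,d)$.

3. For $1\le j\le p-1$,
$$
s_jM(GL_1(A))\cong\bigoplus_I\ZZ_A(j)[2j-\#I],
$$
where $I$ runs over the subsets of $\{1,\dots,n\}$ with sum $j$.

Moreover, $s_0M(Y)\cong\ZZ_A$ with integral coefficients.
\end{corollary}

\begin{proof}
We claim that $N\otimes\widetilde\XX$ is $p$-effective for every $N\in\cC$. It suffices to treat a generator
$M(X)(i)$ with $i<p$. Then $\ind A_{F(X)}$ is prime to $p$. Choose an extension $F'/F$ of degree prime to $p$ that
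splits the prime-to-$p$ part of $A$. The motive $M(X)$ is a summand of $M(X_{F'})$, and $A$ splits at the generic
points of $X_{F'}$. So $M(X)\otimes\widetilde\XX=0$, which proves the claim.

By Theorem \ref{Structure} the claim applies to $\ZZ_A(1)$. Cancelling one twist in \eqref{Cech} gives the first
statement. Since $f_1\ZZ_A=0$, we get $s_0M(\XX)=\ZZ_A$ and $s_aM(\XX)=0$ for $0<a\le p-2$. Hence, when
$j-i\le p-2$, the slice $s_j(M(\XX)(i))$ is $\ZZ_A(j)$ for $i=j$ and is zero otherwise.

The motive $M(Y)=M(Y)\otimes M(\XX)$ is filtered with quotients $M(\XX)\{i\}$, $0\le i\le d$. This gives the second
statement. It also shows that $M(Y)\to M(\XX)\to\ZZ_A$ is an isomorphism on $s_0$ at every prime, hence integrally.

By the claim and Proposition \ref{Units}, tensoring with $M(\XX)$ does not change the slices of
$\widetilde M(GL_1(A))$ in weights less than $p$. Over $F(Y)$ this motive is the sum, over nonempty $I$, of
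$\ZZ(i)[2i-\#I]$, where $i\ge1$ is the sum of $I$ \cite[Proposition 4.1]{Sh}. The third statement now follows from
property 3.
\end{proof}

\section{The case of a central simple algebra}

From now on $p$ is a prime dividing $n$, and all groups, motives and spectra are localized at $p$.

\subsection{The comparison map}

Let $\Sph$, $H$ and $KGL$ be the sphere, motivic cohomology and $K$-theory spectra in $SH$. For $E\in SH$ and a smooth
variety $V$ let $E^{(i)}(V)$ be the spectrum of maps from $\Sigma^\infty V_+$ to $\Sigma^{2i,i}E$. Thus
$\pi_mH^{(i)}(V)=CH^i(V,m)$, and $KGL^{(i)}(V)=K(V)$ by Bott periodicity. We use three more results.

(e) $s_qKGL=\Sigma^{2q,q}H$. For $i+q\ge0$ the spectrum $(f_qKGL)^{(i)}(V)$ is the codimension $i+q$ term of the
homotopy coniveau tower of $K(V)$ \cite{L1}. In particular it is $(i+q-\dim V)$-connective, and its image in $K_0(V)$
contains the classes of all sheaves supported in codimension $i+q$.

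(f) $s_0\Sph=H$, and $s_j\Sph$ is a sum of shifts of $\Sigma^{2j,j}H$ with coefficients in the Adams-Novikov groups
$Ext^{*,2j}_{MU_*MU}(MU_*,MU_*)$ \cite{V2}, \cite{L2}, \cite{RSO}. At $p$ these groups vanish unless $p-1$ divides $j$.
So $H\simeq\Sph/f_{p-1}\Sph$.

(g) The dual of $\Sigma^\infty Y_+$ is the Thom spectrum of the negative of the tangent bundle \cite{R1}. In particular it
is $(-d)$-effective.

By (f), the unit of $KGL$ induces a map $\sigma:H\to KGL/f_{p-1}KGL$. Let $B$ be the fiber product of $H$ and $KGL$ over
$KGL/f_{p-1}KGL$. It comes with a map $B\to KGL$ and a triangle
\begin{equation}\label{TriangleB}
f_{p-1}KGL\to B\to H.
\end{equation}
Let $i=\dim V-r\ge0$ and $r+m\le p-2$. By (e), the fiber of $B^{(i)}(V)\to H^{(i)}(V)$ is $(p-1-r)$-connective.
So we obtain a homomorphism
$$
\gamma:CH_r(V,m)\cong\pi_mB^{(i)}(V)\to K_m(V).
$$
Rationally, the Chern character identifies $KGL$ with $\bigoplus_j\Sigma^{2j,j}H$ and preserves the unit \cite{R2}.
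It therefore identifies $\sigma$ with the inclusion of the summand $j=0$. For $m=0$ this means that
\begin{equation}\label{Character}
ch(\gamma(z))=z\quad\text{in }CH^*(V)\otimes\mathbb Q.
\end{equation}

Now let $\pi:P\to U$ be the Severi-Brauer scheme of an Azumaya algebra $\cA$ over a smooth variety $U$, and let
$\mathcal J\subset\pi^*\cA$ be the tautological right ideal. Its dual $\mathcal J^*$ is a left $\pi^*\cA$-module.
The functor $R\pi_*(\mathcal J^*\otimes-)$ defines a map
$$
\rho:K(P)\to K(U,\cA),
$$
which is $K(U)$-linear and commutes with base change. Our comparison map is $\rho\gamma$.

\subsection{The split case}

\begin{lemma}\label{Split}
If $A$ is split and $0\le a\le p-2$, then $\rho\gamma:CH_a(Y)\to K_0(A)$ is an isomorphism.
\end{lemma}

\begin{proof}
Here $Y=\Proj^{n-1}$, and $\mathcal J^*$ is the simple $A$-module tensored with $\mathcal O(1)$. Hence $\rho$ sends
$x\in K_0(Y)$ to $\chi(x\otimes\mathcal O(1))\in\ZZ_{(p)}=K_0(A)$. By \eqref{Character} and the Hirzebruch-Riemann-Roch
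formula, $\rho\gamma$ sends the class of an $a$-plane to the coefficient of $h^a$ in
$$
e^h\Big(\frac{h}{1-e^{-h}}\Big)^n.
$$
Modulo $h^{p-1}$, both $e^h$ and $h/(1-e^{-h})$ have $p$-integral coefficients. Since $p$ divides $n$, the second factor
is congruent to $1$ modulo $(p,h^{p-1})$. So the coefficient is congruent to $1/a!$ modulo $p$, and is a unit.
\end{proof}

\subsection{The general case}

Let $-1\le r\le p-1$. Evaluating \eqref{TriangleB} in weight $d-r$ on the varieties $T\times Y$, with $T$ variable, gives a
triangle
$$
\cF_r\to\cB_r\to\cH_r
$$
in $SH_{S^1}$, where $\cB_r(T)=B^{(d-r)}(T\times Y)$. By duality,
$$
\cH_{-1}=EM(M(Y)\{1\}),\qquad \cH_r=EM(\Omega^rM(Y))\quad(r\ge0).
$$
The map $B\to KGL$ followed by $\rho$ defines $\psi_r:\cB_r\to K^A$. The functor $\Omega$ takes the triangle for $r$ to the
triangle for $r+1$. It takes $\psi_r$ to $\psi_{r+1}$, because $\rho$ commutes with multiplication by the Bott class.

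\begin{theorem}\label{Main}
Let $A$ be a central simple algebra and $p$ a prime dividing its degree. After localization at $p$:

1. The truncations modulo $f_{p-1}$ of $EM(M(SB(A)))$ and of $K^A$ are equivalent.

2. The map
$$
\rho\gamma:CH_r(SB(A),m)\to K_m(A)
$$
is an isomorphism for $r\ge-1$, $m\ge0$ and $0\le r+m\le p-2$.

3. For $0\le r\le p-2$ the fiber of $\psi_r(F):\cB_r(F)\to K(A)$ is $(p-1-r)$-connective.
\end{theorem}

We first compare the zero slices.

\begin{lemma}\label{ZeroSlice}
The spectrum $\cF_r$ is $(p-1-r)$-effective. The maps $\psi_a$ for $0\le a\le p-2$, and the restriction
$\cF_{p-1}\to K^A$ of $\psi_{p-1}$, are equivalences on $s_0$.
\end{lemma}

\begin{proof}
By (g) and (a), the presheaf $T\mapsto(f_jKGL)^{(d-r)}(T\times Y)$ is $(j-r)$-effective for $j\ge r$.
For $j=p-1$ this is the first claim. For $a\le p-2$ we deduce, using Corollary \ref{Slices},
$$
s_0\cB_a\simeq s_0\cH_a\simeq EM(\Omega^as_aM(Y))\simeq EM(\ZZ_A).
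$$
Similarly, the projection $f_{p-1}KGL\to s_{p-1}KGL$ gives a map $\cF_{p-1}\to EM(M(Y))$ with $1$-effective fiber, so
$s_0\cF_{p-1}\simeq EM(\ZZ_A)$.

Thus on $s_0$ each of our maps is an endomorphism of the sheaf $\ZZ_A$. Let $L/F$ be a finite splitting field of $A$.
If $T$ is smooth and connected and $T'$ is a component of $T_L$, then $\ZZ_A(T)$ injects into $\ZZ_A(T')$, and
$\ZZ_A(T')=\ZZ_A(L)=\ZZ_{(p)}$. So any endomorphism of $\ZZ_A$ is multiplication by the scalar through which it acts on
$\ZZ_A(L)=K_0(A_L)$.

It remains to see that each map is surjective on $\pi_0$ of sections over $L$, for then its scalar is a unit.
For $\psi_a$ this is Lemma \ref{Split}. For $\cF_{p-1}$, the image of $\pi_0\cF_{p-1}(L)$ in $K_0(Y_L)$ contains the class of a
rational point by (e), and $\rho$ sends this class to the generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $-1\le r\le p-2$ and put $q=p-1-r$. We have $\Omega^js_j\psi_r=s_0\psi_{r+j}$, and $\Omega^j$ is conservative on
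$j$-effective objects. By Lemma \ref{ZeroSlice},
\begin{equation}\label{SliceIso}
s_j\psi_r\text{ is an equivalence for }\max(0,-r)\le j<q.
\end{equation}
For $r=0$ this proves the first statement, because $\cF_0$ is $(p-1)$-effective.

Next we check that $(f_q\cB_r)(F)$ is $q$-connective. For $j\ge0$ the motive $\Omega^jM(Y)$ has no homology sheaves in
negative degrees, since its homology over a field consists of higher Chow groups of $Y$. Twisting by $\{q\}$ is tensoring
with $\mathbb G_m^{\otimes q}[q]$. Hence
\begin{equation}\label{Connective}
EM((\Omega^jM(Y))\{q\})(F)\text{ is $q$-connective for all }j,q\ge0.
\end{equation}
Now $f_q\cB_r$ is an extension of $f_q\cH_r=EM((\Omega^{p-1}M(Y))\{q\})$ by $\cF_r$, and $\cF_r(F)$ is $q$-connective by (e).

Let $r\ge0$. By \eqref{SliceIso}, $\psi_r$ and $f_q\psi_r$ have the same fiber. The source and target of
$(f_q\psi_r)(F)$ are $q$-connective. So the third statement will follow if
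$\pi_q\cF_r(F)\to\pi_q(f_qK^A)(F)$ is surjective. The projection of $\cF_r$ to its $q$-th slice is the composite
$$
\cF_r\to EM(M(Y)\{q\})\to EM((s_0M(Y))\{q\})=s_q\cF_r.
$$
On sections over $F$ both arrows have $(q+1)$-connective fibers, by (e) and \eqref{Connective} respectively.
By (b) the same holds for $f_qK^A\to s_qK^A$. Finally, $s_q\cF_r\to s_qK^A$ is an equivalence, since $\Omega^q$ turns it into
the equivalence $s_0\cF_{p-1}\to s_0K^A$ of Lemma \ref{ZeroSlice}. This proves the third statement, and with it the second
statement for $r\ge0$.

Let $r=-1$, so that $q=p$. The spectrum $\cB_{-1}$ is $1$-effective, and $\psi_{-1}$ lifts to $f_1K^A$. By \eqref{SliceIso}
the lift is an equivalence modulo $f_p$. Since $(f_p\cB_{-1})(F)$ and $(f_pK^A)(F)$ are $p$-connective, it induces an
isomorphism on $\pi_m$ of sections over $F$ for $m\le p-1$. By (b), $\pi_m(f_1K^A)(F)=K_m(A)$ for $m\ge1$.
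\end{proof}

Write $Y_{(j)}$ for the set of points of $Y$ of dimension $j$.

\begin{corollary}\label{Ktwo}
If $p$ is odd, then after localization at $p$ the group $K_2(A)$ is the homology of the complex of residue maps
$$
\bigoplus_{y\in Y_{(2)}}K_3^M(F(y))\to\bigoplus_{y\in Y_{(1)}}K_2(F(y))\to\bigoplus_{y\in Y_{(0)}}F(y)^*.
$$
\end{corollary}

\begin{proof}
Theorem \ref{Main} gives $K_2(A)\cong CH_{-1}(Y,2)$. In the coniveau spectral sequence, a point $y$ of dimension $w-1$
contributes $H^{2w-m}(F(y),\ZZ(w))$ to $CH_{-1}(Y,m)$. This group is zero for $w>m$ and is $K_w^M(F(y))$ for $w=m$.
It is also zero for $w=1$, $m=2$. So only curves contribute for $m=2$, and the only differentials that meet their
contribution are the two residue maps above.
\end{proof}

\begin{remark}\label{Sharp}
The bound $p-2$ cannot be increased. If $A$ is a division algebra of degree $p$, then
$s_{p-1}M(Y)=\ZZ\{p-1\}$, which differs from $\ZZ_A\{p-1\}$. Accordingly $CH_{p-2}(Y,1)=F^*$, whereas $K_1(A)$ is the
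subgroup of reduced norms by Wang's theorem. See also \cite[Remark 3.15]{BM}.
\end{remark}

\section{The case of an Azumaya algebra}

\begin{theorem}\label{Azumaya}
Let $\cA$ be an Azumaya algebra of degree $n$ over a smooth connected variety $U$, let $P\to U$ be its Severi-Brauer
scheme, and let $p$ be a prime dividing $n$. Then
$$
\rho\gamma:CH_r(P,m)\otimes\ZZ_{(p)}\to K_m(U,\cA)\otimes\ZZ_{(p)}
$$
is an isomorphism whenever $r\ge\dim U$, $m\ge0$ and $r+m\le p-2$.
\end{theorem}

\begin{proof}
Put $r_0=r-\dim U\ge0$, so that $\dim P-r=d-r_0$. For $U'$ \'etale over $U$ let $\Phi(U')$ be the fiber of
$$
B^{(d-r_0)}(P\times_UU')\to K(U',\cA).
$$
It suffices to prove that $\Phi(U)$ is $(p-1-r)$-connective. Since $\Phi$ is a Nisnevich sheaf of spectra, $\Phi(U)$ has a
finite filtration by codimension of support. The $c$-th quotient is the sum, over points $x$ of codimension $c$, of the
spectra $\Phi_x$ of sections over the henselization $\mathcal O^h_{U,x}$ with support in $x$.

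Let $k=F(x)$. In characteristic zero $\mathcal O^h_{U,x}$ is isomorphic over $F$ to the henselization of $\Aff^c_k$ at the
origin. An Azumaya algebra over a henselian local ring is determined by its reduction, so over this ring $\cA$ is extended
from the central simple $k$-algebra $\cA_x$. The spectra $\Sph$, $H$, $KGL$ and their slice filtrations commute with the
extension $k/F$, and hence so does $B$. By excision $\Phi_x$ is the fiber of
$$
(\Omega^c\psi_{r_0})(k)=\psi_{r_0+c}(k),
$$
formed for the algebra $\cA_x$ over $k$. We have $0\le r_0+c\le r\le p-2$. By the third statement of Theorem \ref{Main},
each $\Phi_x$ is $(p-1-r)$-connective, and therefore so is $\Phi(U)$.
\end{proof}

\begin{thebibliography}{RSO}

\bibitem[BM]{BM} S.~Baek, A.~Merkurjev, \emph{Suslin's conjecture on the group $SK_1$ of a central simple algebra},
arXiv:2612.28954.

\bibitem[Go]{Go} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface},
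Math. Res. Lett. 8 (2001).

\bibitem[HK]{HK} A.~Huber, B.~Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).

\bibitem[KL]{KL} B.~Kahn, M.~Levine, \emph{Motives of Azumaya algebras}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[L1]{L1} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem[L2]{L2} M.~Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).

\bibitem[MS]{MS} A.~Merkurjev, A.~Suslin, \emph{The group of $K_1$-zero-cycles on Severi-Brauer varieties},
Nova J. Algebra Geom. 1 (1992).

\bibitem[Pa]{Pa} I.~Panin, \emph{Application of $K$-theory in algebraic geometry}, thesis, LOMI, Leningrad, 1984.

\bibitem[R1]{R1} J.~Riou, \emph{Dualit\'e de Spanier-Whitehead en g\'eom\'etrie alg\'ebrique},
C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[R2]{R2} J.~Riou, \emph{Algebraic $K$-theory, $\Aff^1$-homotopy and Riemann-Roch theorems}, J. Topol. 3 (2010).

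\bibitem[RSO]{RSO} O.~R\"ondigs, M.~Spitzweck, P.~A.~\O stv\ae r, \emph{The first stable homotopy groups of motivic spheres},
Ann. of Math. 189 (2019).

\bibitem[Sh]{Sh} E.~Shinder, \emph{On motives of algebraic groups associated to a division algebra}, arXiv:1202.3090.

\bibitem[SV]{SV} A.~Suslin, V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem[V0]{V0} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in Ann. of Math. Stud. 143, 2000.

\bibitem[V1]{V1} V.~Voevodsky, \emph{Motivic cohomology with $\ZZ/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\bibitem[V2]{V2} V.~Voevodsky, \emph{On the zero slice of the sphere spectrum}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem[V3]{V3} V.~Voevodsky, \emph{Motivic Eilenberg-MacLane spaces}, Publ. Math. IH\'ES 112 (2010).

\end{thebibliography}

\end{document}
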